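\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=0pt,topsep=5pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\birth}[1]{{\subset_{#1}}}
\newcommand{\death}[1]{{\supset_{#1}}}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\Hph}{\Hilb^{\mathrm{ph}}}

\begin{document}

\title{Deep nests, real pseudoholomorphic curves and Petrovsky's bound}
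\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
How many ovals of the submaximal depth $\floor{d/2}-1$ can a real plane curve of degree $d$ have?
We answer this question, which goes back to Hilbert, asymptotically for real pseudoholomorphic curves:
the maximum is $\frac38 d^2+O(d)$. This closes the gap between Orevkov's lower bound, with coefficient $\frac13$,
and Petrovsky's upper bound. More generally, below the same threshold on the number of ovals,
B\'ezout's theorem for lines is the only restriction on the isotopy type of such a curve with a nest
of submaximal depth. The curves are obtained from quasipositive factorisations of the half twist.
\end{abstract}

\section{Introduction}

Let $A \subset \CP^2$ be a non-singular real curve of degree $d \geq 6$, algebraic or pseudoholomorphic,
and set $k = \floor{d/2}$. The \emph{depth} of an oval of $\R A$ is one plus the number of ovals surrounding it.
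The depth is at most $k$, and if this value occurs, the ovals form a single nest.
The first interesting value is therefore $k-1$. Following \cite{DIK}, we denote by $\Hilb(d)$ the
maximal number of ovals of depth $k-1$ of an algebraic curve. We write $\Hph(d) \geq \Hilb(d)$ for the maximum over
pseudoholomorphic curves, whose definition is recalled in Section~\ref{sec:curves}.

\begin{theorem} \label{thm:Hilbert}
For all $d \geq 6$,
\[
  \tfrac32 k^2 - 6k + 9 \;\leq\; \Hph(d) \;\leq\; \tfrac32 k^2 + \tfrac72 k + 5 .
\]
In particular, $\Hph(d) = \frac38 d^2 + O(d)$.
\end{theorem}

The new part is the lower bound. The upper bound follows from the inequalities of Petrovsky and Arnold.

We can also prescribe the depths of all ovals. Given integers $a_1 \geq 1$ and $a_2, \dots, a_{k-1} \geq 0$,
let $\Sigma_d(a_1, \dots, a_{k-1})$ be the following \emph{real scheme}, that is, isotopy type in $\RP^2$.
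It consists of a nest of $k-2$ non-empty ovals, of $a_j$ empty ovals of depth $k-j$ for each $j$, and of
a one-sided component if $d$ is odd. By B\'ezout's theorem for lines, every curve whose deepest
oval has depth $k-1$ has a scheme of this form (Lemma~\ref{lem:Bezout}).

\begin{theorem} \label{thm:Schemes}
There is an absolute constant $C$ such that $\Sigma_d(a_1, \dots, a_{k-1})$ is the real scheme of a non-singular
real pseudoholomorphic curve of degree $d$ whenever
\[
  a_1 + \dots + a_{k-1} \leq \tfrac32 k^2 - Ck .
\]
\end{theorem}

By Theorem~\ref{thm:Hilbert}, the coefficient $\frac32$ cannot be increased.

Both existence results come from a statement about the braid group $B_d$. Let $\sigma_1, \dots, \sigma_{d-1}$ be its
standard generators and $\Delta_d$ the positive half twist. A braid is \emph{quasipositive} if it is a
product of conjugates of the $\sigma_i$.

\begin{theorem} \label{thm:Braids}
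Let $d \geq 4$ and $k = \floor{d/2}$.
\begin{enumerate}
  \item The braid $\sigma_1^{-N} \Delta_d$ is quasipositive for $N = 6\floor{(k-1)^2/4} - 3k + 9$.
  \item There is an absolute constant $C_0$ such that
  \[
    \bigl(\sigma_1 \sigma_2 \cdots \sigma_{k-1} \cdot
    \sigma_{k-1}^{b_{k-1}} \cdots \sigma_2^{b_2} \sigma_1^{b_1}\bigr)^{-1} \Delta_d
  \]
  is quasipositive for all integers $b_j \geq 0$ with $\sum b_j \leq \frac32 k^2 - C_0 k$.
\end{enumerate}
\end{theorem}

\paragraph{Motivation and context}
Curves with deep nests were studied by Hilbert in \cite{Hil}. His construction, which adds one conic at a time,
gives $\Hilb(d) \geq \frac14 d^2 + O(d)$. Petrovsky's inequality \cite{Pet}, in the strengthened form due to
Arnold \cite{Arn}, gives $\Hilb(d) \leq \frac38 d^2 + O(d)$. Interest in this gap was renewed by
Degtyarev, Itenberg and Kharlamov \cite{DIK}. They proved that the maximal number of connected components of a smooth
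complete intersection of three real quadrics in $\RP^{d-1}$ is $\Hilb(d)$ or $\Hilb(d)+1$.

The closest earlier work is Orevkov's paper \cite{Ore12}. It raises the lower coefficient to $\frac{9}{32}$ for
algebraic curves and to $\frac13$ for pseudoholomorphic curves. We take from it the approach
through the quasipositivity of $\sigma_1^{-N}\Delta_d$, as well as the idea of doubling strands.
Manipulations of positive braids which produce a long power of one generator are also used for cobordisms between
torus knots, see for example \cite{Fel}.

The additional ingredient here is an identity for two pairs of strands which wind around a third group of
strands (Lemma~\ref{lem:Identity}). It shows that six out of every eight crossings can be kept and collected in
a power of a single generator. As $\Delta_d$ has about $\frac12 d^2$ crossings, this accounts for the
coefficient $\frac38$.

We do not prove that our curves can be chosen algebraic, so the asymptotic behaviour of $\Hilb(d)$ is not determined
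here. Theorem~\ref{thm:Hilbert} does show that the coefficient $\frac38$ in the upper bound for $\Hilb(d)$
cannot be lowered by any argument which remains valid for pseudoholomorphic curves. This includes the restrictions
derived from branched coverings, from complex orientation formulas and from the braids of pencils of lines.
For a restriction of a different kind, see \cite{Ore21}.

\section{Real pseudoholomorphic curves} \label{sec:curves}

Let $J$ be an almost complex structure on $\CP^2$ which is tamed by the Fubini--Study form and for which complex
conjugation is anti-holomorphic.

\begin{definition}
A \emph{non-singular real pseudoholomorphic curve of degree $d$} is a closed embedded surface $A \subset \CP^2$
which is invariant under conjugation, homologous to $d$ times a line, and $J$-holomorphic for some $J$ as above.
Its real locus is $\R A = A \cap \RP^2$.
\end{definition}

The real locus consists of ovals and, for odd $d$, exactly one one-sided component. By \cite{Gro}, two distinct
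points lie on a unique $J$-holomorphic line, which is real if both points are real. By positivity of intersections,
such a line meets $A$ in at most $d$ points, and transversally if there are exactly $d$ of them.
In this section, ``line'' always means a real $J$-holomorphic line.

\begin{lemma} \label{lem:Bezout}
If $\R A$ has an oval of depth $k$, it has exactly $k$ ovals. If the maximal depth of its ovals is $k-1$, its
real scheme is of the form $\Sigma_d(a_1, \dots, a_{k-1})$.
\end{lemma}

\begin{proof}
A line which meets the interior of an oval meets the oval at least twice. Hence no line meets the interiors of
$k+1$ ovals. In the first case, this excludes any oval outside the nest. In the second case, let $O$ be an oval of
depth $k-1$, and suppose that $O'$ is a non-empty oval which does not surround $O$. A line through a point inside $O$ and
a point inside an oval surrounded by $O'$ would meet the interiors of $k+1$ ovals.
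\end{proof}

An oval is \emph{even} or \emph{odd} according to the parity of the number of ovals surrounding it.
Let $p$ and $n$ be the numbers of even and odd ovals. Let $p^-$ and $n^-$ count those among them which are
the outer boundary of a region of negative Euler characteristic. For a curve of degree $2k$, the strengthened Petrovsky
inequalities \cite{Arn} read
\begin{equation} \label{eq:Petrovsky}
  p - n^- \leq \tfrac32 k(k-1) + 1, \qquad n - p^- \leq \tfrac32 k(k-1).
\end{equation}
They are of topological origin and hold for flexible curves in the sense of Viro \cite{Vir}. These include real
pseudoholomorphic curves and the equivariant smoothings of their transversal unions.
We only use the following consequence: the number of ovals of one given depth exceeds the number of non-empty ovals by
at most $\frac32 k(k-1)+1$.

\begin{proposition} \label{prop:Upper}
For $d \geq 6$ we have $\Hph(d) \leq \frac32 k^2 + \frac72 k + 5$.
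\end{proposition}

\begin{proof}
Suppose that $A$ has $N \geq 3$ ovals of depth $k-1$. By Lemma~\ref{lem:Bezout}, it has exactly $k-2$ non-empty ovals.
For even $d$, we get $N \leq \frac32 k(k-1) + k - 1$ from \eqref{eq:Petrovsky}.

Let $d = 2k+1$. Denote by $\Omega$ the open disc bounded by the innermost non-empty oval, and choose points
$P_1, \dots, P_N$, one inside each oval of depth $k-1$. The line $L_{ij}$ through $P_i$ and $P_j$ meets the interiors of $k$
ovals, and it meets the one-sided component. This accounts for all its $d$ intersections with $A$.
Hence $L_{ij} \cap \Omega$ is a single arc, which divides $\Omega$ into two sides and meets no third oval of depth $k-1$.

We claim that for some $i \neq j$ all the other points lie on one side. Let $[P_i,P_j]$ be the segment of $L_{ij} \cap \Omega$
between $P_i$ and $P_j$. Since two lines meet only once, any three of the points span a closed triangle in $\Omega$.
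The union $K$ of these triangles is compact and has non-empty interior, so its boundary is infinite.
Thus $\partial K$ contains an inner point of some segment $[P_i,P_j]$. If there were points $P_h$ on both sides of $L_{ij}$,
two triangles with base $[P_i,P_j]$ would cover a neighbourhood of that point. This proves the claim.

Now smooth the $d$ nodes of $A \cup L_{ij}$ equivariantly. We obtain a flexible curve of degree $2k+2$. The $N-2$ ovals
on one side of $L_{ij}$ are still empty and adjacent to a common region, so they have the same depth.
The ovals of $A$ which miss $L_{ij}$ remain empty. The other real components come from smoothing a connected
four-valent graph with $d$ vertices, so there are at most $d+1$ of them. Therefore
$N - 2 - (d+1) \leq \frac32 k(k+1) + 1$, which is the stated bound.
\end{proof}

\section{The quasipositive order}

We regard $B_n$ as the subgroup of $B_{n+1}$ generated by $\sigma_1, \dots, \sigma_{n-1}$.
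A \emph{band} is a conjugate of a standard generator. Thus the quasipositive braids of Rudolph \cite{Rud} are the
products of bands, including the empty product.

\begin{definition}
For $a, b \in B_n$, we write $a \geq b$ if $b^{-1}a$ is quasipositive.
\end{definition}

Quasipositive braids form a submonoid which is invariant under conjugation. Hence $\geq$ is transitive and
invariant under multiplication on either side. In particular, inequalities can be multiplied and conjugated,
and deleting a band anywhere in a product makes the product smaller. We use these rules without further mention.

Two bands $x,y$ are called \emph{adjacent} if $xyx = yxy$. In this case
\begin{equation} \label{eq:Slide}
  x y x^a = y^a x y \qquad \text{and} \qquad x^a y x = y x y^a
\end{equation}
for all $a$. Consequently, four extra letters suffice to split a power of arbitrary length.

\begin{lemma} \label{lem:Split}
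If $x, y$ are adjacent bands and $a, b \geq 0$, then
\[
  (y x^2 y)\, x^{a+b} \geq y^a x^b \qquad \text{and} \qquad x^{a+b}\, (y x^2 y) \geq x^a y^b .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Slide}, $y x^2 y$ commutes with $x$. So both left hand sides are equal to $x^a \cdot yx \cdot xy \cdot x^b$.
Deleting $xy$ leaves $yx\, y^a x^b \geq y^a x^b$. Deleting $yx$ leaves $x^a y^b\, xy \geq x^a y^b$.
\end{proof}

We will need the standard elements
\[
  J_1 = 1, \qquad J_{j+1} = \sigma_j J_j \sigma_j = \sigma_j \cdots \sigma_2 \sigma_1^2 \sigma_2 \cdots \sigma_j .
\]
In $J_j$, strand number $j$ goes once around the preceding strands. Recall that $J_j$ commutes with $\sigma_i$ for
$i \neq j-1, j$. In particular, the $J_j$ commute with each other. We set
\[
  R_j = \sigma_j J_j \in B_{j+1} \qquad \text{and} \qquad S_j = R_{j+2} R_j^{-1} \in B_{j+3}.
\]
The braid $R_j$ commutes with $B_{j-1}$. Hence $R_i$ and $R_j$ commute if $|i-j| \geq 2$.

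\section{Two pairs of strands} \label{sec:local}

Throughout this section we fix $j \geq 1$ and abbreviate
\[
  t = J_j, \qquad s_1 = \sigma_j, \qquad s_2 = \sigma_{j+1}, \qquad s_3 = \sigma_{j+2}, \qquad S = S_j .
\]
The element $t$ commutes with $s_2$ and $s_3$, and $s_1 t s_1 t = t s_1 t s_1$. Nothing else about $t$ will be used,
which is why the estimates below do not depend on $j$. We put
\[
  z = s_1 s_3 \qquad \text{and} \qquad c = s_2 z s_2 .
\]
The braid $c$ is a crossing of two pairs of parallel strands. The braid relations give
\begin{equation} \label{eq:Swap}
  c s_1 = s_3 c, \qquad c s_3 = s_1 c, \qquad cz = zc .
\end{equation}

\begin{lemma} \label{lem:Identity}
There is a band $s_0$ with the following properties.
\begin{enumerate}
  \item It is adjacent to $s_1$ and $s_3$, and it commutes with $s_2$.
  \item The braid $c' = s_0 z s_0$ commutes with $z$, and $S^2 = c c'$.
  \item We have $S^2 = z^2 E$, where $E$ commutes with $z$ and $E \geq s_0 s_2$.
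\end{enumerate}
\end{lemma}

\begin{proof}
Let $P = R_j^2 = t s_1 t s_1$ and $g = P z^{-1} = t s_1 t s_3^{-1}$. Both commute with $s_1$ and $s_3$.
We define $s_0 = g s_2 g^{-1}$. Then $s_0$ is adjacent to $s_1$ and $s_3$, and
\[
  c' = g c g^{-1} = P c P^{-1}
\]
commutes with $z$. Set $\rho = t s_1 s_2$. Since $s_3^{-1} s_2 s_3 = s_2 s_3 s_2^{-1}$ commutes with $t$, we have
$s_0 = \rho s_3 \rho^{-1}$. On the other hand, $\rho s_1 \rho^{-1} = t s_2 t^{-1} = s_2$. As $s_1$ and $s_3$ commute,
so do $s_2$ and $s_0$. This proves (a).

Next, $R_{j+2} = s_3 s_2 s_1 t s_1 s_2$. Using $s_1 s_2 s_3 s_2 s_1 = s_3 s_2 s_1 s_2 s_3$ and \eqref{eq:Swap}, we find
\begin{align*}
  R_{j+2}^2 &= s_3 s_2 s_1 \, t \, (s_3 s_2 s_1 s_2 s_3) \, t \, s_1 s_2 \\
            &= s_3 \, (s_2 s_1 s_3 s_2) \, t s_1 t \, (s_2 s_3 s_1 s_2) = c \, s_1 t s_1 t \, c = cPc .
\end{align*}
Hence $S^2 = cPcP^{-1} = cc'$, which proves (b). Finally,
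\[
  E := z^{-2} c c' = (z^{-1} c)(c' z^{-1}) = (z^{-1} s_2 z) \, s_2 s_0 \, (z s_0 z^{-1}),
\]
and (c) follows by deleting the two outer bands.
\end{proof}

\begin{remark}
The lemma has a geometric meaning, which is not needed for the proofs. Suppose that the first $j-1$ strands sit at
$y=0$. Then $S^2$ describes the motion of the four roots of $(y + y^{-1} + x)^2 = 4$ as $x$ runs along a large circle,
corrected by one full twist in each of the two pairs of nearby roots. These twists form $z^2$. The four bands in $E$
correspond to the branch points over $x = -4, 0, 0, 4$, and the two in the middle commute because they lie in the same fibre.
\end{remark}

So $S^{2n}$ contains $6n$ crossings concentrated in the four bands $s_0, \dots, s_3$. We now collect them in a
single band, together with a power of $s_1$ that is already present. The loss is independent of both exponents.

\begin{proposition} \label{prop:Local}
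Let $N \geq 0$ and $e \geq 2$. Then
\begin{enumerate}
  \item $S \geq s_3 s_2 s_3^{-1} \geq 1$,
  \item $S s_1^N \geq (s_3 s_2 s_3^{-1})^{N+1}$,
  \item $s_1^N S^e \geq s_3^{N + 6\floor{e/2} - 4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have
\[
  S = s_3 s_2 s_1 (t s_1 t^{-1}) s_2 s_1^{-1} \geq s_3 s_2 s_1 s_2 s_1^{-1} = s_3 s_1 s_2 .
\]
By \eqref{eq:Slide}, it follows that $S s_1^N \geq s_3 s_2^N s_1 s_2 \geq s_3 s_2^{N+1} s_3^{-1}$.
This is (b), and (a) is the case $N=0$.

Since $S \geq 1$, it suffices to prove (c) for $e = 2n$. Note that $c \geq s_2 s_3 s_2 = s_3 s_2 s_3 \geq s_3^2$, and
likewise $c' \geq s_3^2$. For $n = 1$ we get $s_1^N c c' = c s_3^N c' \geq s_3^{N+4}$, which is more than required.
Let $n = r+2$ with $r \geq 0$. As $z$ commutes with $c$, $c'$ and $E$, Lemma~\ref{lem:Identity} gives
\begin{equation} \label{eq:Three}
  s_1^N S^{2n} = s_1^N z^{2r} \, c c' \, E^r \, c c'
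  \;\geq\; \bigl(s_1^N z^{2r} c\bigr) \cdot \bigl(c' s_0^r s_2^r c\bigr) \cdot c' .
\end{equation}
By \eqref{eq:Swap}, the first factor is $s_3^{2r} c s_3^{N+2r} \geq s_3^{N+4r+2}$. In the second factor, we delete $s_1$
from $c'$ and from $c$ and apply \eqref{eq:Slide}:
\[
  c' s_0^r s_2^r c \;\geq\; s_0 s_3 s_0^{r+1} \cdot s_2^{r+1} s_3 s_2
  \;=\; s_3^{r+1} s_0 s_3 \cdot s_3 s_2 s_3^{r+1} \;\geq\; s_3^{2r+4}.
\]
The third factor is at least $s_3^2$. Hence the right hand side of \eqref{eq:Three} is at least
$s_3^{N+6r+8} = s_3^{N+6n-4}$.
\end{proof}

\section{Decomposing the half twist}

Let $m \geq 2$ and $l = \floor{m/2}$. The half twist $\Delta_m$ rotates $l$ concentric pairs of strands.
After a conjugation, these rotations become the braids $R_j$. Set $\gamma_n = \sigma_1 \cdots \sigma_n$.
We use the standard identities
\begin{equation} \label{eq:Garside}
  \Delta_{n+1} = \gamma_n \Delta_n = \Delta_n \, \sigma_n \cdots \sigma_1
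\end{equation}
and, for $1 \leq i < n$,
\[
  \gamma_n \sigma_i \gamma_n^{-1} = \sigma_{i+1}, \qquad \Delta_n \sigma_i \Delta_n^{-1} = \sigma_{n-i}.
\]

\begin{lemma} \label{lem:Conjugation}
For $1 \leq p \leq l$, set $j(p) = m - 2p + 1$. There is an inner automorphism $\varphi$ of $B_m$ such that
\[
  \varphi(\Delta_m) = \prod_{p=1}^{l} R_{j(p)}, \qquad
  \varphi(\sigma_{m-p}) =
  \begin{cases}
    \sigma_{j(p)} \sigma_{j(p)-1} \sigma_{j(p)}^{-1} & \text{if } j(p) \geq 2, \\
    \sigma_1 & \text{if } j(p) = 1.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Let $h_1 = h_2 = 1$ and $h_m = \gamma_{m-2} h_{m-2} \in B_{m-1}$. We take $\varphi(x) = h_m^{-1} x h_m$.
The cases $m = 2, 3$ are immediate, and we proceed by induction for $m \geq 4$. By \eqref{eq:Garside},
\[
  \gamma_{m-2}^{-1} \Delta_m \gamma_{m-2} = \Delta_{m-2} \, \sigma_{m-1} \cdots \sigma_1 \, \gamma_{m-2}
  = \Delta_{m-2} R_{m-1}.
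\]
Since $R_{m-1}$ commutes with $h_{m-2}$, the first formula follows. Moreover,
\[
  \gamma_{m-2}^{-1} \sigma_{m-1} \gamma_{m-2} = \sigma_{m-2}^{-1} \sigma_{m-1} \sigma_{m-2}
  = \sigma_{m-1} \sigma_{m-2} \sigma_{m-1}^{-1}
\]
commutes with $h_{m-2} \in B_{m-3}$, which gives the second formula for $p = 1$. For $p \geq 2$ we have
$\gamma_{m-2}^{-1} \sigma_{m-p} \gamma_{m-2} = \sigma_{(m-2)-(p-1)}$, and the induction hypothesis applies.
\end{proof}

\begin{proposition} \label{prop:Global}
For $m \geq 4$, there are pairwise commuting braids $T_1, \dots, T_l \in B_m$ with the following properties.
\begin{enumerate}
  \item $\Delta_m = T_1 T_2^2 \cdots T_l^l$.
  \item $T_p \geq \sigma_p$ and $T_p \geq \sigma_{m-p}$ for all $p$.
  \item Let $1 \leq q < l$, let $e_p \geq 2$ for $q < p < l$, and let $e_l \geq 0$. Then
  \[
    T_q \prod_{p=q+1}^{l} T_p^{e_p} \geq \sigma_q^N, \qquad \text{where} \quad
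    N = 1 + e_l + \sum_{q<p<l} \bigl(6\floor{e_p/2} - 4\bigr).
  \]
\end{enumerate}
\end{proposition}

\begin{proof}
Define the $T_p$ by $\varphi(T_l) = R_{j(l)}$ and
\[
  \varphi(T_p) = R_{j(p)} R_{j(p+1)}^{-1} = S_{j(p+1)} \qquad \text{for } p < l.
\]
They commute, and (a) follows from Lemma~\ref{lem:Conjugation}. In particular, they commute with $\Delta_m$.
Conjugation by $\Delta_m$ exchanges $\sigma_p$ and $\sigma_{m-p}$. It is therefore enough to prove (b) for
$\sigma_{m-p}$, and to prove (c) with $\sigma_{m-q}$ in place of $\sigma_q$.

For $p < l$, statement (b) is Proposition~\ref{prop:Local}\,(a). For $p = l$ we have $j(l) \in \{1,2\}$, and it follows from
$R_1 = \sigma_1$ and $R_2 = \sigma_2 \sigma_1^2 \geq \sigma_2 \sigma_1 \sigma_2^{-1}$.

For (c), we start from $\varphi(T_l)^{e_l} \geq \sigma_{j(l)}^{e_l}$ and multiply on the right by
$\varphi(T_p)^{e_p}$ for $p = l-1, \dots, q+1$, in this order. By Proposition~\ref{prop:Local}\,(c), each step
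replaces a power of $\sigma_{j(p+1)}$ by a power of $\sigma_{j(p)}$ and raises the exponent by $6\floor{e_p/2} - 4$.
We arrive at $\sigma_{j(q+1)}^{N-1}$. Now we multiply on the left by $\varphi(T_q) = S_{j(q+1)}$.
By Proposition~\ref{prop:Local}\,(b) and Lemma~\ref{lem:Conjugation}, the result is at least $\varphi(\sigma_{m-q})^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Braids}]
Part (a): We apply Proposition~\ref{prop:Global} with $m = d$, $q = 1$ and $e_p = p$. Since
$\sum_{p=2}^{k-1} \floor{p/2} = \floor{(k-1)^2/4}$, we obtain $\Delta_d \geq \sigma_1^N$ with
\[
  N = 1 + k + 6\floor{(k-1)^2/4} - 4(k-2) = 6\floor{(k-1)^2/4} - 3k + 9.
\]

Part (b): After enlarging $C_0$, we may assume $k \geq 41$. Set $m = d - 33$, so that $l \geq k - 17$ and $m - k + 1 \geq 9$.
Consider the positive words
\begin{align*}
  U &= u_{k-2} \cdots u_{10} u_9, & u_i &= \sigma_{i+1} \sigma_i^2 \sigma_{i+1}, \\
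  V &= v_9 v_8 \cdots v_2, & v_i &= \sigma_{i-1} \sigma_i^2 \sigma_{i-1}.
\end{align*}
By \eqref{eq:Garside}, we have $\Delta_{n+1} \geq \Delta_n \sigma_i$ for all $i \leq n$. As $V$ has $32$ letters,
$\Delta_{d-1} \geq \Delta_m V$. Hence
\begin{equation} \label{eq:Peel}
  \Delta_d = \gamma_{d-1} \Delta_{d-1} \geq \gamma_{k-1} \Delta_m V .
\end{equation}

The word $U$ involves only the $\sigma_i$ with $9 \leq i \leq k-1$, each at most four times. By
Proposition~\ref{prop:Global}\,(b), such a letter is at most $T_p$, where $p = \min(i, m-i)$ lies between $9$ and $l$.
Each $p$ arises from at most two values of $i$, so $\prod_{p=9}^l T_p^8 \geq U$.
We discard $T_1, \dots, T_8$ and apply Proposition~\ref{prop:Global}\,(c) with $q = 9$:
\begin{equation} \label{eq:Reserve}
  \Delta_m \;\geq\; \prod_{p=9}^{l} T_p^8 \cdot T_9 \prod_{p=10}^{l} T_p^{p-8} \;\geq\; U \sigma_9^N .
\end{equation}
Here $N \geq \sum_{e=2}^{l-9} (3e-7) \geq \frac32 k^2 - C_0 k$ for a suitable absolute constant $C_0$.

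Let $b = \sum b_j \leq N$. Repeated use of the first inequality of Lemma~\ref{lem:Split}, and then of the second, gives
\[
  U \sigma_9^b V \;\geq\; \sigma_{k-1}^{b_{k-1}} \cdots \sigma_{10}^{b_{10}} \, \sigma_9^{b_9 + \dots + b_1} \, V
  \;\geq\; \sigma_{k-1}^{b_{k-1}} \cdots \sigma_1^{b_1}.
\]
Together with \eqref{eq:Peel} and \eqref{eq:Reserve}, this shows
$\Delta_d \geq \gamma_{k-1} \sigma_{k-1}^{b_{k-1}} \cdots \sigma_1^{b_1}$.
\end{proof}

\section{From braids to ovals}

We recall the special case of Orevkov's realisability criterion that we need.
Let $X \subset \RP^2$ be a union of disjoint smooth circles and $P \notin X$ a point. Assume that the lines through $P$
meet $X$ in $d$ or $d-2$ points, except for finitely many lines with one simple tangency. Choose a line through $P$ which meets
$X$ transversally in $d$ points as the line at infinity. The other lines through $P$ then become vertical, and we number
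the points of $X$ on each of them from the bottom. Moving from left to right, we write $\death{s}$ when
points $s$ and $s+1$ merge and disappear, and $\birth{t}$ when a new pair appears in positions $t$ and $t+1$.
This gives a \emph{code} $\death{s_1} \birth{t_1} \cdots \death{s_n} \birth{t_n}$. Its braid is
\[
  \beta = \sigma_{s_1}^{-1} \tau_{s_1,t_1} \cdots \sigma_{s_n}^{-1} \tau_{s_n,t_n} \, \Delta_d,
\]
where $\tau_{s,s} = 1$ and
\[
  \tau_{s,t} =
  \begin{cases}
    (\sigma_{s+1}^{-1} \sigma_s)(\sigma_{s+2}^{-1} \sigma_{s+1}) \cdots (\sigma_t^{-1} \sigma_{t-1}) & \text{if } t > s, \\
    (\sigma_{s-1}^{-1} \sigma_s)(\sigma_{s-2}^{-1} \sigma_{s-1}) \cdots (\sigma_t^{-1} \sigma_{t+1}) & \text{if } t < s.
  \end{cases}
\]

\begin{theorem}[Orevkov] \label{thm:Orevkov}
If $\beta$ is quasipositive, then $X$ is isotopic to the real locus of a non-singular real pseudoholomorphic curve of degree $d$.
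\end{theorem}

We refer to \cite{Ore99, FO} and to the account in \cite[Section 2]{Bru}.

\begin{lemma} \label{lem:Code}
Let $r \leq k-1$ be the largest index with $a_r > 0$. The code
\[
  \death{1} \, (\birth{1}\death{1})^{a_1 - 1} \, (\birth{2}\death{2})^{a_2} \cdots (\birth{r}\death{r})^{a_r} \, \birth{1}
\]
describes the real scheme $\Sigma_d(a_1, \dots, a_{k-1})$. Its braid is quasipositive if $\Delta_d \geq W$, where
\[
  W = \sigma_1 \cdots \sigma_{r-1} \cdot \sigma_r^{a_r+1} \cdots \sigma_2^{a_2+1} \sigma_1^{a_1}
\]
for $r \geq 2$, and $W = \sigma_1^{a_1}$ for $r = 1$.
\end{lemma}

\begin{proof}
The branches which start in positions $3, \dots, d$ run through the whole affine plane. At the line at infinity, position $i$ is
glued to position $d+1-i$. Hence branches $3, \dots, d-2$ form $k-2$ nested ovals around $P$ and, for odd $d$, a one-sided
component. Branches $d-1$ and $d$, together with the arcs of the first and the last symbol, form an empty oval inside
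the whole nest. Each factor $\birth{j}\death{j}$ is an empty oval which is separated from $P$ by exactly $j-1$ ovals of the nest.
It is surrounded by the other $k-1-j$, so its depth is $k-j$. This proves the first statement.

Since $\tau_{s,t} = \tau_{s,s+1} \cdots \tau_{t-1,t}$ for $t > s$, the braid of the code is
\[
  \beta = \sigma_1^{-a_1} \, \tau_{1,2} \, \sigma_2^{-a_2} \cdots \tau_{r-1,r} \, \sigma_r^{-a_r} \, \tau_{r,1} \, \Delta_d ,
\]
also when some of the $a_j$ vanish. Deleting the positive letters from all factors $\tau$, we get $\beta \geq W^{-1} \Delta_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hilbert}]
Let $N$ be as in Theorem~\ref{thm:Braids}\,(a). Since $\floor{(k-1)^2/4} \geq k(k-2)/4$, we have $N \geq \frac32 k^2 - 6k + 9$.
By Lemma~\ref{lem:Code} and Theorem~\ref{thm:Orevkov}, the scheme $\Sigma_d(N, 0, \dots, 0)$ is realised by a
non-singular real pseudoholomorphic curve of degree $d$. The upper bound is Proposition~\ref{prop:Upper}.
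\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Schemes}]
Take $C = C_0 + 1$ and $b_j = a_j + 1$. Then $\sum b_j \leq \frac32 k^2 - C_0 k$, and Theorem~\ref{thm:Braids}\,(b) gives
\[
  \Delta_d \geq \sigma_1 \cdots \sigma_{k-1} \cdot \sigma_{k-1}^{b_{k-1}} \cdots \sigma_1^{b_1}.
\]
The word $W$ of Lemma~\ref{lem:Code} is obtained from the right hand side by deleting letters.
So $\Delta_d \geq W$, and we conclude by Theorem~\ref{thm:Orevkov}.
\end{proof}

\end{document}
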